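\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\mathcal{T}r}
\newcommand{\wl}{w_1,\ldots,w_\ell}
\newcommand{\chimax}{\chi_{\max}}
\newcommand{\vs}{\vec{\sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Solu}{Solu}
\DeclareMathOperator{\Match}{Match}

\title{Word Measures on Unitary Groups:\\
A Short Proof of the Magee--Puder Theorem}
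\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evaluate finitely many words of a free group on independent Haar-random
matrices in $\U(n)$. Magee and Puder proved that the expected product of
the traces is governed by the surfaces of maximal Euler characteristic
that bound the words. This Euler characteristic gives the exponent of $n$,
and the coefficient is a sum of Euler characteristics of subgroups of
mapping class groups.

We give a short proof of their theorem, including the existence of finite
classifying spaces for these subgroups. The main step is the
contractibility of a complex of arcs. It follows from two explicit
simplicial maps, which factor the inclusion of any finite subcomplex
through a finite product of trees.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The expected trace}

Let $\F_r$ be the free group with basis $x_1,\ldots,x_r$, and let
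$U_1,\ldots,U_r$ be independent Haar-random matrices in $\U(n)$.
Substituting $U_i$ for $x_i$ turns a word $w$ into a random matrix $w(U)$,
whose expected trace we denote by $\Tr_w(n)$. Voiculescu \cite{Voi91}
showed that $\Tr_w(n)=o(n)$ for $w\ne1$. Magee and Puder \cite{MP15}
discovered that the finer asymptotics depend on the shortest expressions
of $w$ as a product of commutators.

Let $\F_{2g}$ have basis $a_1,b_1,\ldots,a_g,b_g$, and put
$\delta_g=[a_1,b_1]\cdots[a_g,b_g]$. Write $\Hom_w(\F_{2g},\F_r)$ for the
set of homomorphisms sending $\delta_g$ to $w$. The least $g$ for which
this set is non-empty is the \textbf{commutator length} $\cl(w)$. The
group $\Aut_\delta(\F_{2g})$ of automorphisms fixing $\delta_g$ acts on
the set by precomposition. If a group $G$ has a finite complex as a
$K(G,1)$-space, then $\chi(G)$ denotes the Euler characteristic of that
complex.

\begin{thm}[{\cite[Theorems 1.2 and 1.4]{MP15}}]\label{thm:one}
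Let $w\in[\F_r,\F_r]$ and $g=\cl(w)$. The stabilizer $G_\phi$ in
$\Aut_\delta(\F_{2g})$ of each $\phi\in\Hom_w(\F_{2g},\F_r)$ has a finite
simplicial complex as a $K(G_\phi,1)$-space, and
\[
\Tr_w(n)=n^{1-2g}\sum_{[\phi]}\chi(G_\phi)+O\!\left(n^{-1-2g}\right),
\]
where $[\phi]$ runs over the finitely many orbits.
\end{thm}

Our purpose is to give a short proof of this theorem and of its extension
to several words, which is the main result of \cite{MP15}.

\subsection{Expected product of traces}

For $\wl\in\F_r$ put
\[
\Tr_{\wl}(n)=\mathbb{E}\bigl[\tr w_1(U)\cdots\tr w_\ell(U)\bigr].
\]
Let $W$ be a bouquet of $r$ oriented circles with wedge point $o$, so that
$\pi_1(W,o)=\F_r$. For each word $w$, fix a loop $f_w\colon S^1\to W$ that
spells its reduced form, with $f_1$ constant. A \textbf{surface} will be
compact and oriented, possibly disconnected, with boundary in every
component.

\begin{defn}
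A surface $\Sigma$ with a map $f\colon\Sigma\to W$ is \textbf{admissible}
for $\wl$ if $\Sigma$ has $\ell$ boundary circles, equipped with
orientation-preserving parametrizations $\partial_1,\ldots,\partial_\ell$,
and $f\circ\partial_i=f_{w_i}$ for all $i$. We write
$(\Sigma,f)\sim(\Sigma',f')$ if there is a homeomorphism
$\rho\colon\Sigma\to\Sigma'$ with $\rho\circ\partial_i=\partial_i'$ for
all $i$ and with $f'\circ\rho$ homotopic to $f$ relative to
$\partial\Sigma$.

Let $\chimax$ be the largest value of $\chi(\Sigma)$ among admissible
pairs, and let $\Solu(\wl)$ be the set of equivalence classes attaining it.
\end{defn}

The mapping class group $\MCG(\Sigma)$ consists of the isotopy classes of
homeomorphisms fixing $\partial\Sigma$ pointwise. It acts on homotopy
classes of maps $\Sigma\to W$ relative to $\partial\Sigma$. We write
$\Stab(f)$ for the stabilizer of the class of $f$.

\begin{thm}[{\cite[Theorem 1.10]{MP15}}]\label{thm:main}
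For all $\wl\in\F_r$ the set $\Solu(\wl)$ is finite, and
\[
\Tr_{\wl}(n)=n^{\chimax}\sum_{[(\Sigma,f)]\in\Solu(\wl)}
\chi\bigl(\Stab(f)\bigr)+O\!\left(n^{\chimax-2}\right).
\]
If there is no admissible pair, then $\Tr_{\wl}(n)=0$.
\end{thm}

A map $f\colon\Sigma\to W$ is \textbf{incompressible} if every simple
closed curve with null-homotopic image is itself null-homotopic. The maps
in $\Solu(\wl)$ have this property (Lemma \ref{lem:max}), so the next
theorem shows that the Euler characteristics above are defined.

\begin{thm}[{\cite[Theorem 1.12]{MP15}}]\label{thm:kg1}
If $f\colon\Sigma\to W$ is incompressible, then $G=\Stab(f)$ has a finite
simplicial complex as a $K(G,1)$-space.\footnote{Nothing is lost by
excluding closed components of positive genus, since they carry no
incompressible map. Make $f$ transverse to the midpoints of the circles.
The preimage curves have trivial image. If they all bound discs, then $f$
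kills the fundamental group, so every essential simple curve has
null-homotopic image.}
\end{thm}

\subsection{Related work}

We know of two earlier proofs, both due to Magee and Puder. The proof in
\cite{MP15} starts from the asymptotics of the Weingarten function. It
uses the M\"obius function of non-crossing partitions to express the
coefficient as the Euler characteristic of a poset of pairs of matchings.
It then contracts the components of a covering poset by an infinite
sequence of deformation retractions. The proof in \cite{MP19} uses
sequences of matchings, one for each generator, and a polysimplicial
complex of transverse maps. That complex is contracted by deformation
retractions organized along a maximal system of null-arcs. The paper
\cite{MP19} also interprets all the lower-order coefficients by
$L^2$-Euler characteristics, a stronger result which we do not reprove.

We keep the general plan of these papers: the terms of an expansion of the
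integral count orbits of cells in a contractible complex. Our expansion
is a variant of the one in \cite[Section 2]{MP19}, and our complex is a
simplicial relative of the complexes in both papers. The expansion comes
from the projection method of Collins and \'Sniady \cite{CS06} and a
geometric series, as in \cite{Col03}; see \cite{PR26} for a recent account
of such trace formulas. Building surfaces from matchings of letters goes
back to Culler \cite{Cul81}.

The new ingredient is the proof of contractibility. Its closest precedent
is Hatcher's second proof that the cyclic cycle complex is contractible
\cite{Hat08}. Hatcher turns a sphere in that complex into a family of maps
to a circle, fills in the family, and takes preimages of regular values.
We use the same idea with a finite product of trees in place of the space
of maps, and with Dunwoody's tracks \cite{Dun85} in place of regular
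preimages. Both passages then become simplicial maps, and no deformation
of arc systems has to be constructed. No result of \cite{MP15} or
\cite{MP19} is used in the proof.

\subsection{Overview of the proof and paper organization}

Section \ref{sec:background} lists the classical facts we need and makes
some reductions. In Section \ref{sec:series} we invert a Gram matrix by a
geometric series. This writes $\Tr_{\wl}(n)$ as an alternating sum of
powers of $n$, indexed by chains of matchings of the letters. Section
\ref{sec:surfaces} identifies each exponent with the Euler characteristic
of an admissible surface.

In Section \ref{sec:complex} we attach a simplicial complex $X$ to an
incompressible pair $(\Sigma,f)$. The group $\Stab(f)$ acts freely on $X$,
and its orbits of simplices are the chains that produce $(\Sigma,f)$. The
theorems follow once $X$ is known to be contractible. For this we
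triangulate $\Sigma$ and assign a point of the Cayley tree $T$ of $\F_r$
to each interior vertex. Taking level sets gives a map $T^V\to X$, where
$V$ is the set of interior vertices. Any finite subcomplex of $X$ lifts
through this map when the triangulation is fine enough. Section
\ref{sec:examples} gives two examples.

\subsection{Notations}

Each circle of $W$ is parametrized by $[0,1]$, and we call the parameter
\textbf{height}. The universal cover $T$ of $W$ has vertex set $\F_r$ and
an edge from $g$ to $gx_i$, along which height increases. The group $\F_r$
acts on $T$ on the left. If $f$ sends both ends of a path $\gamma$ to $o$,
then $f[\gamma]\in\F_r$ is the class of $f\circ\gamma$. The number of
cycles of a permutation $\pi$ is $\cyc(\pi)$.

\section{Background}\label{sec:background}

We use two classical facts about surfaces, for which see \cite{Eps66} or
\cite[Chapter 1]{FM12}.
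\begin{itemize}
\item[(S1)] A null-homotopic simple closed curve bounds a disc.
\item[(S2)] A homeomorphism that is homotopic to the identity relative to
the boundary is isotopic to the identity relative to the boundary.
\end{itemize}

\begin{lem}\label{lem:aspherical}
Let $Y$ be $W$ or $\Sigma$, and suppose that two maps $\Sigma\to Y$ agree
on $\partial\Sigma$. Take arcs with disjoint interiors and endpoints on
$\partial\Sigma$ which cut $\Sigma$ into discs. If the maps are homotopic
relative to the endpoints on each arc, then they are homotopic relative to
$\partial\Sigma$.
\end{lem}

\begin{proof}
We are given a homotopy on the union of $\partial\Sigma$ and the arcs. It
extends over each disc because $\pi_2(Y)=0$.
\end{proof}

\begin{lem}\label{lem:max}
If $[(\Sigma,f)]\in\Solu(\wl)$, then $f$ is incompressible.
\end{lem}

\begin{proof}
Otherwise, cut along an essential simple closed curve with null-homotopic
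image, attach two discs, and extend $f$ over them. This raises $\chi$ by
$2$. If a closed component appears, it is not a sphere, so deleting it
does not lower $\chi$. The resulting admissible pair contradicts
maximality.
\end{proof}

\subsubsection*{Two reductions}

In Theorem \ref{thm:kg1} we may assume that $(\Sigma,f)$ is admissible for
some words. Indeed, choose a homotopy from $f|_{\partial\Sigma}$ to loops
of the form $f_{w_i}$, and attach it to $\Sigma$ as a collar. This
operation is a bijection on homotopy classes relative to the boundary,
with inverse given by the reversed homotopy. It preserves
incompressibility. It also commutes with $\MCG(\Sigma)$, since mapping
classes have representatives supported away from the boundary.

We may also assume that all $w_i\ne1$. If $w_i=1$ and $f$ is
incompressible, then by (S1) the component containing the $i$th boundary
circle is a disc. Its mapping class group is trivial, and the map on it is
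unique up to homotopy. Deleting this component and the word $w_i$
therefore divides $\Tr_{\wl}(n)$ by $n$, lowers $\chimax$ by $1$, and
changes neither the set of solutions nor the stabilizers. If no words
remain, the theorems are trivial.

\subsubsection*{The case of one word}

For $\ell=1$, an admissible surface has some genus $g$ and Euler
characteristic $1-2g$. Its fundamental group is $\F_{2g}$, with boundary
class $\delta_g$, and loops representing the basis cut it into one disc.
The assignment $f\mapsto f_*$ is a bijection from homotopy classes of
admissible maps to $\Hom_w(\F_{2g},\F_r)$. It is injective by Lemma
\ref{lem:aspherical}. It is surjective because the equation
$\phi(\delta_g)=w$ is the condition for extending a map over the disc.

Likewise, $\MCG(\Sigma)\to\Aut_\delta(\F_{2g})$ is injective by Lemma
\ref{lem:aspherical} and (S2). It is surjective by the Dehn--Nielsen
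theorem \cite[Theorem 5.7.1]{ZVC80}, which realizes every automorphism
fixing $\delta_g$ by a homeomorphism. Hence Theorem \ref{thm:one} is the
case $\ell=1$ of Theorems \ref{thm:main} and \ref{thm:kg1}.

\section{A Series for $\Tr_{\wl}(n)$}\label{sec:series}

Take $\ell$ circles, mapped to $W$ by $f_{w_1},\ldots,f_{w_\ell}$. We
identify them with the boundary of every admissible surface. The preimages
of $o$ are the \textbf{corners}, and the intervals between them are the
\textbf{letters}. We parametrize a letter $p$ by height, so that it runs
from its tail $p(0)$ to its head $p(1)$ and reads some generator $x_i$.
This direction agrees with the orientation of the circle for occurrences
of $x_i$, and opposes it for occurrences of $x_i^{-1}$. Let $E^+$ and
$E^-$ be the sets of these positive and negative letters, and put
$L=|E^+|$.

A \textbf{matching} is a bijection $\sigma\colon E^+\to E^-$ that preserves
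generators. Let $\Match$ be the set of matchings. For
$\sigma,\tau\in\Match$, let $B(\sigma,\tau)$ be the number of classes of
corners under the equivalence relation generated by
\[
p(0)\sim\sigma(p)(0),\qquad p(1)\sim\tau(p)(1)\qquad(p\in E^+).
\]

\begin{defn}
A \textbf{chain} of length $k\ge0$ is a sequence
$\vs=(\sigma_0,\ldots,\sigma_k)$ of matchings with
$\sigma_{j-1}\ne\sigma_j$ for $1\le j\le k$. We put $|\vs|=k$ and
\begin{equation}\label{eq:chi}
\chi(\vs)=B(\sigma_0,\sigma_k)
+\sum_{j=1}^k\cyc(\sigma_{j-1}^{-1}\sigma_j)-(k+1)L.
\end{equation}
\end{defn}

\begin{prop}\label{prop:series}
Each value of $\chi(\vs)$ is taken by finitely many chains. For
$n>|\Match|$ we have the absolutely convergent expansion
\begin{equation}\label{eq:series}
\Tr_{\wl}(n)=\sum_{\vs}(-1)^{|\vs|}\,n^{\chi(\vs)}.
\end{equation}
\end{prop}

\begin{proof}
Consider the tensor product of copies of $\mathbb{C}^n$, one for each
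letter. Its standard basis is indexed by the functions
$b\colon E^+\sqcup E^-\to\{1,\ldots,n\}$. Let $R$ be the representation of
$\U(n)^r$ that acts by $U_i$ at each occurrence of $x_i$ and by
$\overline{U_i}$ at each occurrence of $x_i^{-1}$. Expanding the traces in
matrix entries gives
\[
\tr w_1(U)\cdots\tr w_\ell(U)=\sum_a R(U)_{a_0,a_1}.
\]
Here $a$ runs over the functions from the corners to $\{1,\ldots,n\}$, and
$a_0(p)=a(p(0))$, $a_1(p)=a(p(1))$.

The average $\mathbb{E}[R(U)]$ is the orthogonal projection onto the
invariant vectors. By the first fundamental theorem of invariant theory
\cite[Section 5.3]{GW09}, these are spanned by the vectors $e_\sigma$,
$\sigma\in\Match$, where $e_\sigma$ is the sum of the basis vectors with
$b(\sigma(p))=b(p)$ for all $p\in E^+$. In particular, the average is zero
if there is no matching. The Gram matrix of the $e_\sigma$ is
\[
Q_{\sigma\tau}=n^{\cyc(\sigma^{-1}\tau)}=n^L(I+N)_{\sigma\tau},
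\]
where $N$ has zero diagonal and off-diagonal entries
$n^{\cyc(\sigma^{-1}\tau)-L}\le1/n$. For $n>|\Match|$ it is therefore
invertible, with absolutely convergent inverse
$Q^{-1}=n^{-L}\sum_{k\ge0}(-N)^k$. The projection is
$\sum_{\sigma,\tau}(Q^{-1})_{\sigma\tau}\,e_\sigma e_\tau^*$, so
\[
\Tr_{\wl}(n)
=\sum_{\sigma,\tau}(Q^{-1})_{\sigma\tau}\sum_a(e_\sigma)_{a_0}(e_\tau)_{a_1}
=\sum_{\sigma,\tau}(Q^{-1})_{\sigma\tau}\,n^{B(\sigma,\tau)}.
\]
Expanding $N^k$ gives \eqref{eq:series}. Finally, there are $2L$ corners
and $\cyc(\sigma_{j-1}^{-1}\sigma_j)\le L-1$, so $\chi(\vs)\le L-|\vs|$.
This proves the first assertion.
\end{proof}

\section{Constructing Surfaces from Chains of Matchings}\label{sec:surfaces}

Let $\Sigma$ be a surface bounded by our $\ell$ circles. A
\textbf{matching arc} is a properly embedded arc joining the interiors of
a positive and a negative letter with the same generator. Since the signs
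are opposite and $\Sigma$ is oriented, the arc has a coorientation that
agrees with the directions of both letters. It thus has a lower side and
an upper side. Homotopies of matching arcs may slide the endpoints inside
the letters.

\begin{defn}
A \textbf{system} is a set of disjoint matching arcs with exactly one
endpoint on each letter. A \textbf{stack} is a sequence
$(A_0,\ldots,A_k)$ of pairwise disjoint systems whose endpoints occur in
this order along each letter.
\end{defn}

For a matching arc $\alpha$ from $p$ to $q$, let $\alpha^0$ be the path
that runs along $p$ from $p(0)$, follows $\alpha$, and runs along $q$ to
$q(0)$. Define $\alpha^1$ from $p(1)$ to $q(1)$ in the same way. If
$(\Sigma,f)$ is admissible, then $f[\alpha^0]$ and $f[\alpha^1]$ are
conjugate. We call $\alpha$ \textbf{null} if they are trivial. This depends
only on the homotopy class of $\alpha$. A system or stack is null if all
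its arcs are.

\begin{lem}\label{lem:faces}
Cut $\Sigma$ along a stack that induces the matchings
$\sigma_0,\ldots,\sigma_k$. The resulting surface has
$B(\sigma_0,\sigma_k)+\sum_j\cyc(\sigma_{j-1}^{-1}\sigma_j)$ boundary
curves. Each is homotopic in $\Sigma$ to a concatenation of paths
$\alpha^0$, $\alpha^1$ and their reverses, with $\alpha$ in the stack.
\end{lem}

\begin{proof}
The endpoints of the arcs divide $\partial\Sigma$ into one interval around
each corner and $k$ intervals inside each letter. A boundary curve
alternates between such intervals and sides of arcs.

From the $j$th interval of $p\in E^+$, the curve follows $A_j$ to the
$j$th interval of $\sigma_j(p)$, and then follows $A_{j-1}$ to the $j$th
interval of $\sigma_{j-1}^{-1}\sigma_j(p)$. This gives one curve for each
cycle of $\sigma_{j-1}^{-1}\sigma_j$. The lower sides of $A_0$ join the
intervals around $p(0)$ and $\sigma_0(p)(0)$, and the upper sides of $A_k$
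join those around $p(1)$ and $\sigma_k(p)(1)$. This gives
$B(\sigma_0,\sigma_k)$ further curves.

For the last assertion, shrink each interval around a corner to that
corner, and slide each interval inside a letter to the tail of the letter.
\end{proof}

Given a chain $\vs$ of length $k$, put $t_j=(j+1)/(k+2)$. Join $p(t_j)$ to
$\sigma_j(p)(t_j)$ by an arc, for every $p\in E^+$ and $0\le j\le k$.
Thicken the $\ell$ circles to collars and the arcs to bands, respecting
orientations. Cap every boundary circle other than the original ones with
a disc. The result is a surface $\Sigma_{\vs}$, which is cut into discs by
a \textbf{standard stack}. There are $(k+1)L$ bands, so Lemma
\ref{lem:faces} and \eqref{eq:chi} give
\begin{equation}\label{eq:euler}
\chi(\Sigma_{\vs})=\chi(\vs).
\end{equation}
Define $f_{\vs}\colon\Sigma_{\vs}\to W$ by the loops $f_{w_i}$ on the
boundary, and make it constant on each arc. The arcs are then null, so by
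Lemma \ref{lem:faces} the map extends over the discs. The pair
$(\Sigma_{\vs},f_{\vs})$ is admissible.

\begin{lem}\label{lem:fill}
Let $(\Sigma,f)$ be admissible and incompressible. Then every null stack
cuts $\Sigma$ into discs. If the stack induces a chain $\vs$ and has its
endpoints at the heights $t_j$, then some equivalence
$(\Sigma,f)\sim(\Sigma_{\vs},f_{\vs})$ carries it to the standard stack.
\end{lem}

\begin{proof}
Take a piece of the cut surface and push one of its boundary curves
slightly inside it. By Lemma \ref{lem:faces} this simple closed curve has
null-homotopic image, so it bounds a disc by incompressibility and (S1).
The disc misses $\partial\Sigma$. It therefore misses the arcs, which
reach $\partial\Sigma$ without crossing the curve. Hence the piece is a
disc.

For the second assertion, a neighborhood of the union of $\partial\Sigma$
and the stack is the oriented surface of collars and bands used to build
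$\Sigma_{\vs}$. This identification extends over the discs to a
homeomorphism $\rho\colon\Sigma\to\Sigma_{\vs}$. Both $f$ and
$f_{\vs}\circ\rho$ send each arc to a null-homotopic loop, so Lemma
\ref{lem:aspherical} shows that they are homotopic relative to
$\partial\Sigma$.
\end{proof}

\section{The Complex of Null Systems}\label{sec:complex}

Fix an admissible and incompressible pair $(\Sigma,f)$, and put
$G=\Stab(f)$.

\begin{defn}
The simplicial complex $X$ has as vertices the homotopy classes of null
systems. A set of vertices is a simplex if it is represented by the
members of a stack.
\end{defn}

\subsection{Straightening arc systems}

The first lemma is the usual property of geodesic representatives.

\begin{lem}\label{lem:straight}
Each homotopy class of systems contains a system $A^*$, with endpoints at
the midpoints of the letters, such that the following holds whenever
$(A,B)$ is a stack.
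\begin{enumerate}
\item An arc of $A^*$ and an arc of $B^*$ coincide or have disjoint
interiors.
\item At the midpoint of each letter, the arc of $A^*$ coincides with that
of $B^*$ or lies on its lower side.
\end{enumerate}
\end{lem}

\begin{proof}
Since all $w_i\ne1$, no component of $\Sigma$ is a disc. Identify each
component with the closed $1$-neighborhood of the convex core of a
complete hyperbolic surface without cusps. Its universal cover is then a
strictly convex subset of the hyperbolic plane. Obtain $A^*$ by sliding
the endpoints of $A$ to the midpoints and replacing each arc by the
geodesic homotopic to it.

In the universal cover these geodesics are chords. Two chords cross
exactly when their endpoints interleave, and chords with a common endpoint
leave it in the order of their other endpoints. Disjoint lifted arcs have
endpoints that do not interleave. Sliding endpoints to midpoints may merge
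endpoints on the same lifted letter, but otherwise preserves their cyclic
order. Applied to the lifts of $A$, this shows that $A^*$ is a system.
Applied to the lifts of $A\cup B$, it gives (1) and (2).
\end{proof}

By (2), if two classes can be stacked in both orders, then they are equal.
Hence the vertices of each simplex of $X$ have a canonical order.
Moreover, if two members of a stack are homotopic, then so are all the
members between them.

\subsection{The action of the stabilizer}

The group $G$ preserves null arcs. It therefore acts on $X$, preserving
the order of the vertices of each simplex.

\begin{prop}\label{prop:action}
No non-trivial element of $G$ preserves a simplex of $X$. The orbits of
$k$-simplices correspond bijectively to the chains $\vs$ of length $k$
with $(\Sigma_{\vs},f_{\vs})\sim(\Sigma,f)$.
\end{prop}

\begin{proof}
If $[\phi]\in G$ preserves a simplex, then it fixes the first vertex,
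represented by a system $A$. So $\phi(\alpha)$ is homotopic to $\alpha$
for each $\alpha\in A$. The homotopy can be taken relative to the
endpoints, since the interiors of the letters are intervals. The system
$A$ cuts $\Sigma$ into discs, so $[\phi]=1$ by Lemma \ref{lem:aspherical}
and (S2).

Represent a $k$-simplex by a null stack with endpoints at the heights
$t_j$, and let $\vs$ be its sequence of matchings. This sequence depends
only on the orbit of the simplex. If $\sigma_{j-1}=\sigma_j$, then the
discs between $A_{j-1}$ and $A_j$ are quadrilaterals, so these two systems
are homotopic. As the vertices are distinct, $\vs$ must be a chain. Lemma
\ref{lem:fill} now gives an equivalence
$\rho\colon\Sigma\to\Sigma_{\vs}$ carrying the stack to the standard one.
If a second simplex gives the same chain, with equivalence $\rho'$, then
$(\rho')^{-1}\rho$ represents an element of $G$ taking the first simplex
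to the second.

Conversely, given an equivalence $(\Sigma,f)\sim(\Sigma_{\vs},f_{\vs})$,
pull back the standard stack to a null stack in $\Sigma$. Consecutive
members induce different matchings, so they are not homotopic. By the
observation after Lemma \ref{lem:straight}, no two members are homotopic.
They therefore span a $k$-simplex with chain $\vs$.
\end{proof}

\begin{thm}\label{thm:contractible}
The complex $X$ is non-empty and contractible.
\end{thm}

Before proving this, we deduce the main results.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:kg1}]
By Proposition \ref{prop:action} and Theorem \ref{thm:contractible}, the
quotient $X/G$ is a $K(G,1)$-space. It is a $\Delta$-complex whose cells
are the chains producing $(\Sigma,f)$. All these chains satisfy
$\chi(\vs)=\chi(\Sigma)$, so there are finitely many by Proposition
\ref{prop:series}. The second barycentric subdivision of $X/G$ is a finite
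simplicial complex, which proves Theorem \ref{thm:kg1}. Counting cells
gives
\begin{equation}\label{eq:count}
\chi\bigl(\Stab(f)\bigr)
=\sum_{\vs\,:\,(\Sigma_{\vs},f_{\vs})\sim(\Sigma,f)}(-1)^{|\vs|}.
\end{equation}

If there is no admissible pair, then there is no matching, and
$\Tr_{\wl}(n)=0$. Otherwise, \eqref{eq:euler} shows that every exponent in
\eqref{eq:series} is at most $\chimax$. Each exponent is congruent to
$\chimax$ modulo $2$, because an oriented surface with $\ell$ boundary
circles has $\chi\equiv\ell\pmod 2$. By absolute convergence, the terms
with smaller exponent contribute $O(n^{\chimax-2})$.

Group the finitely many chains with $\chi(\vs)=\chimax$ according to the
class of $(\Sigma_{\vs},f_{\vs})$ in $\Solu(\wl)$. Every class is
incompressible by Lemma \ref{lem:max}, and so occurs, since its complex
$X$ is non-empty. Thus $\Solu(\wl)$ is finite, and \eqref{eq:count} gives
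the stated coefficient.
\end{proof}

\subsection{Contractibility}

\subsubsection*{Words along paths}

Let $D\subset\Sigma$ be a compact, properly embedded, cooriented
$1$-manifold with each component labeled by a generator. Systems are
examples. A path $\gamma$ with endpoints off $D$ reads a word
$D[\gamma]\in\F_r$: make $\gamma$ transverse to $D$, and record
$x_i^{\pm1}$ at each crossing according to its label and direction. This
word depends only on the homotopy class of $\gamma$. Indeed, it is induced
by the map to $W$ that wraps thin bands about $D$ around the corresponding
circles and sends everything else to $o$.

If $A$ is a null system, then
\begin{equation}\label{eq:read}
A[\gamma]=f[\gamma]\qquad\text{for every path $\gamma$ between corners.}
\end{equation}
To see this, recall that $A$ cuts $\Sigma$ into discs. Hence $\gamma$ is
homotopic to a concatenation of letters, paths $\alpha^0$ with
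$\alpha\in A$, and their reverses. The two sides agree on each of these.

\subsubsection*{From a product of trees to $X$}

Triangulate $\Sigma$ so that the corners are vertices and the midpoints of
the letters are not. Let $V$ be the set of interior vertices. Homotope $f$,
relative to the corners, to a map $c$ with the following properties: it
sends every vertex to $o$, it sends the boundary edge containing the
midpoint of a letter once around that letter's circle, and it is constant
on the other boundary edges.

The product $T^V$ is a contractible cube complex with vertex set
$\F_r^{\,V}$. We give it the standard triangulation, obtained by cutting
each cube along the hyperplanes where two coordinates have equal height.
Vertices $h_0,\ldots,h_k$ span a simplex exactly when they can be ordered
so that
\begin{equation}\label{eq:simplex}
\begin{gathered}
\text{for each $v\in V$, the sequence $h_0(v),\ldots,h_k(v)$ is constant}\\
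\text{or changes exactly once, from some $gx_i$ to $g$.}
\end{gathered}
\end{equation}

Let $h\in T^V$ be any point, and put $h(v)=1\in\F_r$ at the boundary
vertices. Map each edge $e$, from $u$ to $v$, at constant speed onto the
geodesic in $T$ from $h(u)$ to $c[e]\,h(v)$. Reversing $e$ changes this
map only by a translation. The product of the elements $c[e]$ around a
triangle is trivial. So, after translations, the three sides of each
triangle map to the sides of a geodesic triangle in $T$.

Let $t\in(0,1)$ differ from the heights of all the $h(v)$. A point
$y\in T$ of height $t$ separates $T$ into two parts. The boundary of a
triangle therefore either misses $y$ or passes through it exactly twice,
on different sides and in opposite directions. In the second case, join
the two preimages by a straight segment. Label and coorient the segment by
the edge of $T$ containing $y$.

Segments belonging to distinct points $y,y'$ are disjoint, whether or not
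their heights agree. Indeed, the two preimages of $y$ divide the boundary
of the triangle into two arcs, and both preimages of $y'$ lie in the arc
that maps to the part of $T$ containing $y'$. The segments of height $t$
thus fit together into a labeled, cooriented $1$-manifold $D(h,t)$, and
these manifolds are disjoint for different $t$.

The manifold $D(h,t)$ has exactly one endpoint on each letter, where its
label and coorientation agree with those of the letter. Since $\Sigma$ is
oriented, the two ends of each arc lie on letters of opposite signs.
Discarding the closed components therefore leaves a system $A(h,t)$. The
endpoints advance along the letters as $t$ increases, so any heights
$s_0<\cdots<s_k$ as above give a stack
$\bigl(A(h,s_0),\ldots,A(h,s_k)\bigr)$.

\begin{lem}\label{lem:Phi}
Sending a vertex $h$ of $T^V$ to the class of $A(h,\frac12)$ defines a
simplicial map $\Phi\colon T^V\to X$.
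\end{lem}

\begin{proof}
Let $h$ be a vertex and $D=D(h,\frac12)$. For an edge $e$ from $u$ to $v$
we have $D[e]=h(u)^{-1}c[e]\,h(v)$. Along an edge path $\gamma$ between
corners this telescopes to $D[\gamma]=c[\gamma]=f[\gamma]$. For each arc
$\alpha$ of $D$, the path $\alpha^0$ can be pushed off $D$ on the lower
side. Hence $f[\alpha^0]=D[\alpha^0]=1$, and $\Phi(h)$ is a vertex of $X$.

Now let $h_0,\ldots,h_k$ satisfy \eqref{eq:simplex}, and choose
$0<s_0<\cdots<s_k<1$. Define $h\in T^V$ as follows. If the sequence at $v$
is constant, let $h(v)$ be its value. If it changes from $h_{j-1}(v)=gx_i$
to $h_j(v)=g$, put $h(v)$ on the edge from $g$ to $gx_i$, at a height
strictly between $s_{j-1}$ and $s_j$.

For all $j$ and $v$, no point of height $s_j$ separates $h(v)$ from
$h_j(v)$. On every edge of the triangulation, the geodesics for $h$ and
$h_j$ therefore pass through the same points of height $s_j$ in the same
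order. So $D(h,s_j)$ and $D(h_j,\frac12)$ have the same pattern of segments
in every triangle, and $A(h,s_j)$ represents $\Phi(h_j)$. These systems
form a stack, so the vertices $\Phi(h_j)$ span a simplex.
\end{proof}

\subsubsection*{Lifting a finite subcomplex}

\begin{lem}\label{lem:Psi}
For every finite subcomplex $K\subset X$ there are a triangulation of
$\Sigma$ as above and a simplicial map $\Psi\colon K\to T^V$ such that
$\Phi\circ\Psi$ is the inclusion of $K$.
\end{lem}

\begin{proof}
Represent the vertices of $K$ by the systems of Lemma \ref{lem:straight},
omitting the stars. For each such system $A$, choose disjoint bands around
its arcs, meeting $\partial\Sigma$ only in their ends, which lie inside
the letters. Take a triangulation with no vertex on any arc, and so fine
that, for each $A$, a triangle meeting an arc of $A$ lies in the band
around that arc.

For a vertex $v$ of the triangulation, choose a path $\gamma$ from a
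corner to $v$ and put
\[
h_A(v)=c[\gamma]^{-1}A[\gamma].
\]
By \eqref{eq:read}, this does not depend on $\gamma$. It equals $1$ at
boundary vertices, as one sees by taking $\gamma$ along the boundary.
Define $\Psi(A)=h_A$.

\emph{We have $\Phi(h_A)=A$.} For an edge $e$ from $u$ to $v$, the
definition gives
\[
h_A(u)^{-1}c[e]\,h_A(v)=A[e].
\]
A triangle that misses $A$ therefore has its whole boundary mapped to one
vertex of $T$, and contains no segment of $D(h_A,\frac12)$. So
$D(h_A,\frac12)$ lies in the bands around $A$. Each of its arcs stays in
one band and joins two different letters. It thus joins the two ends of
the band, and is homotopic to the corresponding arc of $A$.

\emph{The map $\Psi$ is simplicial.} Suppose that $A$ precedes $B$ in a
simplex of $K$, and let $v\in V$. By Lemma \ref{lem:straight}(1), the arcs
of $A$ and $B$ do not cross. The component of $\Sigma\setminus(A\cup B)$
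containing $v$ therefore borders a whole arc, and so reaches the midpoint
of some letter $p$. Near that midpoint there are at most three sectors.

If the component contains an outer sector, then it contains a corner, and
we can choose $\gamma$ to miss both $A$ and $B$. Otherwise it contains the
sector between the two arcs. By Lemma \ref{lem:straight}(2), we can then
choose $\gamma$ from $p(0)$ to miss $B$ and to cross $A$ once, from its
lower side to its upper side. In both cases
\[
h_B(v)^{-1}h_A(v)=B[\gamma]^{-1}A[\gamma]\in\{1,x_1,\ldots,x_r\}.
\]
For a simplex $(A_0,\ldots,A_k)$ this holds for every pair of vertices
taken in order. The sequence $h_{A_0}(v),\ldots,h_{A_k}(v)$ cannot change
twice, since a product of two generators does not belong to
$\{1,x_1,\ldots,x_r\}$. This is \eqref{eq:simplex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
Lemma \ref{lem:Phi} shows that $X$ is non-empty. A map from a sphere to $X$
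has image in a finite subcomplex. By Lemma \ref{lem:Psi} it factors
through a contractible space $T^V$, so it is null-homotopic. Thus $X$ is
connected with trivial homotopy groups, and it is contractible by
Whitehead's theorem.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{itemize}
\item For $w=[x,y]$ there is one matching $\sigma$, with $L=2$ and
$B(\sigma,\sigma)=1$. The only chain has length $0$ and $\chi=-1$. So
$X/G$ is a point, $G$ is trivial, and $\Tr_w(n)=1/n$.

\item For $w=[x,y][x,z]$, an example from \cite{MP15}, there are two
matchings $\sigma,\tau$. Here $L=4$, $\cyc(\sigma^{-1}\tau)=3$, and
\[
B(\sigma,\sigma)=B(\tau,\tau)=1,\qquad B(\sigma,\tau)=B(\tau,\sigma)=2.
\]
Chains alternate between $\sigma$ and $\tau$, and those of lengths $2m$
and $2m+1$ have $\chi=-3-2m$. The four chains with $\chi=-3$ form a circle
with two vertices and two edges. Hence there is one class of solutions,
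its stabilizer is $\mathbb{Z}$, and the coefficient of $n^{-3}$ is zero.
In fact the whole series \eqref{eq:series} cancels in pairs.
\end{itemize}

\end{document}
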